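# Efficient Exploration under Full Disclosure in Multi-Armed Bandit Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks whether self-interested, long-lived agents can explore a multi-armed bandit efficiently when they cannot be paid and no result can be withheld from them. For Brownian payoffs, the answer is yes. We allow any number of players and risky arms, and any prior with bounded support under which the safe arm is best with positive probability. As the period length vanishes, average perfect Bayesian equilibrium payoffs fill the interval between the single-agent value and the first-best. The condition on the safe arm cannot be dropped: in an example with three states, every equilibrium is myopic and inefficient.

*JEL* Classification Numbers: C73, D83.

## 1 Introduction

This paper studies exploration by self-interested agents when everything that they learn is public. Exploration is then a public good. For general bandit problems, the known remedies for its underprovision are to pay the explorers or to control who sees their results. Our main result is that neither instrument is needed when payoffs are Brownian, moves are frequent, and the safe arm might be the best one. There are then perfect Bayesian equilibria whose payoffs approach the first-best.

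The game is that of Bolton and Harris (1999), without the restriction to one risky arm of two possible qualities. The unknown means may be continuously distributed and arbitrarily correlated. The class thus includes bandits with independent arms, to which the index theory of Gittins (1979) applies. It also includes correlated problems for which no description of the optimal policy is known. Our proof needs no such description.

We start from an idea of Hörner, Klein and Rady (2022), henceforth HKR. With one risky arm and two states, a planner gives up at a belief well inside the region where a lone agent would have stopped. Brownian beliefs move in small steps, so the threat to end all experimentation is credible near the planner's threshold. A player who faces this threat weighs costs and benefits as the planner does. HKR turn this observation into efficient equilibria by means of cutoff strategies and closed-form value functions.

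In a general bandit there is an obstacle beyond the lack of closed forms. With two states, any interior belief can recur, and cooperation can always rest on later cooperation. With richer priors, the value of further information may shrink to zero whatever the outcomes. The game then resembles a finitely repeated prisoner's dilemma. We show by example that cooperation can indeed unravel, even though all learning is Brownian.

We overcome this obstacle in three steps. First, when players share a continuation value, their choices within a period form a potential game. This yields exact equilibria for every prior. Second, maximizers of the potential create a gap between reward and punishment payoffs shortly before experimentation ends, and the diffusion of beliefs carries this gap back to earlier dates. As in Benoît and Krishna (1985), multiplicity near the end prevents unravelling. Third, we state HKR's threat without reference to thresholds. The punishment is worth no more, and the reward no less, than experimenting alone with a small subsidy per unit of experimentation.

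The result has three limitations. It is asymptotic in the period length, and we give no rate. The means must be bounded, which excludes untruncated normal priors. Finally, unlike those of HKR, our equilibria need not be strongly symmetric.

The paper is related to work on incentives for exploration. Frazier et al. (2014) pay myopic agents. Cavallo, Parkes and Singh (2006) and Bergemann and Välimäki (2010) use transfers among long-lived ones. Kremer, Mansour and Perry (2014) and Che and Hörner (2018) dispense with money, but have a principal conceal past outcomes.

For long-lived agents and general bandits without money, the strongest result that we know is due to Barnea, Schlisselberg and Mansour (2026). Motivated by free-riding under complete information sharing, they sustain the performance of any symmetric algorithm by excluding a deviator from the others' results, including those of the current round. They allow general reward distributions and a finite horizon, which we do not. We remove the instrument on which their mechanism rests: here, a deviator sees everything.

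A second related literature is that on strategic experimentation with public payoffs. Bolton and Harris (1999) and Keller, Rady and Cripps (2005) establish the inefficiency of Markov equilibria with two states. Klein and Rady (2011) and Klein (2013) find efficient Markov equilibria in particular models with negatively correlated arms. Keller and Rady (2020) allow richer priors in an undiscounted Markov setting, and explain why their method does not survive discounting or a second risky arm. HKR also treat jumps. For purely Brownian payoffs, their characterization of perfect Bayesian equilibrium payoffs is the case of our theorem with one risky arm and a two-point prior. The frequent-action folk theorem of Pęski and Wiseman (2015) does not apply, as it concerns finitely many states with infrequent transitions.

Section 2 describes the game and Section 3 the benchmarks. Section 4 states the main results. Section 5 constructs equilibria, and Section 6 bounds their payoffs. Section 7 concludes. Estimates on beliefs and payoff functions are collected in Appendix A, and all other proofs in Appendix B.

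## 2 The Model

There are $N\ge2$ players and arms $k=0,1,\dots,K$. Arm 0 is safe, with flow payoff normalized to $\theta_0=0$. A player who uses a risky arm $k\geq1$ receives $\theta_k\,dt+\sigma_k\,dZ$, where $\sigma_k>0$ is known. The Wiener processes $Z$ are independent across players and arms, and independent of $\theta=(\theta_1,\dots,\theta_K)$. The vector $\theta$ is common to all players and is drawn from a prior with bounded support. After rescaling, $\theta\in[-1,1]^K$.

Players choose arms simultaneously in periods $t=0,1,\dots$ of length $\Delta\le1$. The discount factor is $\delta=e^{-r\Delta}$, with $r>0$. One player's use of one arm for one period is a *pull*. A pull of a risky arm $k$ produces a normal payoff increment with mean $\theta_k\Delta$ and variance $\sigma_k^2\Delta$. All actions and increments are public, and each period opens with a public uniform draw.

Players therefore hold a common posterior $p_t$, a probability measure on $[-1,1]^K$. Let
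$$m_k(p)=\int\theta_k\,dp,\qquad m^*=\max_{0\le k\le K}m_k .$$
If player $n$ uses the arms $a_{n,t}$, her payoff is $\mathbb E\sum_t(1-\delta)\delta^tm_{a_{n,t}}(p_t)$. Strategies are measurable maps from histories to lotteries over arms. Bayes' rule determines beliefs after every history, so a perfect Bayesian equilibrium (PBE) is a strategy profile that is a Nash equilibrium after every history.

For a bounded measurable function $w$ of the belief, $\mathcal E_kw(p)$ denotes its expectation after one pull of arm $k$. These operators commute, $\mathcal E_0$ is the identity, and $\mathcal E_km_l=m_l$. For a profile $a=(a_1,\dots,a_N)$, write
$$\mathcal E_a=\mathcal E_{a_1}\cdots\mathcal E_{a_N},\qquad \bar m_a=\frac1N\sum_nm_{a_n}.$$
The profile in which everyone plays safe is $\mathbf 0$. Dependence on $\Delta$ is usually left implicit.

## 3 Efficiency and Autarky

The first-best average payoff $W_N$ is the unique bounded solution of
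$$W_N=\max_a\{(1-\delta)\bar m_a+\delta\mathcal E_aW_N\}.$$
A lone agent who finds the safe arm optimal once finds it optimal forever. Her value therefore solves $W_1=\max\{0,TW_1\}$, where
$$Tw=\max_{k\ge1}\{(1-\delta)m_k+\delta\mathcal E_kw\}.$$

We need three variants of these problems. Let $S_N$ be the value of a planner who must assign the same arm to all players. Let $S_1$ be the value of a lone agent who can switch arms only every $N$ periods. Thus
$$S_N=\max_k\{(1-\delta)m_k+\delta\mathcal E_k^NS_N\},\qquad S_1=\max_k\{(1-\delta^N)m_k+\delta^N\mathcal E_k^NS_1\}.$$
Each restriction costs only $O(\Delta)$ (Lemma A.3).

Finally, let $U_\varepsilon$ be the value of a lone agent who uses risky arms until she retires for good, and who receives the flow subsidy $\varepsilon$ until then:
$$U_\varepsilon=\max\{0,\;TU_\varepsilon+(1-\delta)\varepsilon\}.$$
We have $W_1\le U_\varepsilon\le W_1+\varepsilon$. Unlike $W_1+\varepsilon$, the function $U_\varepsilon$ is exactly zero where experimentation is sufficiently unattractive.

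## 4 Main Results

Let $\overline W(p)$ and $\underline W(p)$ be the supremum and infimum of average PBE payoffs at the prior $p$. Equilibria exist by Proposition 2 below. As a player can ignore what the others learn,
$$0\le W_1\le\underline W\le\overline W\le W_N\le1 .$$

Fix $c>0$ and define
$$B=\{\theta:\theta_k\le-c\text{ for all }k\ge1\},\qquad \phi(p)=p(B),\qquad \mathcal P_\mu=\{p:\phi(p)\ge\mu\}.$$
A prior belongs to $\mathcal P_\mu$ for some $c,\mu>0$ exactly when the safe arm is strictly best with positive probability.

**Theorem 1.** *Let $c,\mu>0$. As $\Delta\to0$, uniformly on $\mathcal P_\mu$,*

*(i) $W_N-\overline W\to0$;*

*(ii) $\underline W-W_1\to0$.*

*Both limits are attained along pure-strategy PBEs in which all players have the same expected payoff.*

By public randomization, all intermediate average payoffs are attained as well. When the arms are independent, $S_N$ is the value of a standard bandit problem. Part (i) then says that each player can obtain, in the limit, the payoff of the Gittins index rule run on $N$ times her own data.

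The probability that the safe arm is best may be arbitrarily small. It matters because it keeps an end to all learning within reach. The next result shows what can happen otherwise.

**Proposition 1.** *For every $N\ge2$ and $r>0$, there is a bandit with three risky arms and a prior on three states, in which the safe arm is never best, with the following properties. For small $\Delta$, all players choose myopically optimal arms in every PBE. Moreover, $\liminf_{\Delta\to0}(W_N-\overline W)>0$ at the prior.*

In the example, two arms are equally informative, and the third is more informative but pays less. The group would gain from the third arm, while no individual would. After enough data, the entire value of information is below the cost of using that arm for one period. Backward induction then eliminates all cooperation. Brownian learning by itself is therefore not sufficient for efficiency.

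## 5 Construction of Equilibria

For a profile $a$ and a continuation value $w$, let
$$D_aw=\max_{n,k}\{(1-\delta)(m_k-m_{a_n})+\delta\mathcal E_{(k,a_{-n})}w\}.$$
A discounted continuation payoff of $D_aw$ deters every deviation from $a$ when a deviator continues with $w$. Taking $k=a_n$ shows that $D_aw\ge\delta\mathcal E_aw$.

Given a reward $\overline w$ and a punishment $\underline w\le\overline w$, the set of *enforceable* profiles at $p$ is
$$\mathcal K(p)=\{a:\delta\mathcal E_a\overline w(p)\ge D_a\underline w(p)\}.$$
We look for a pair of functions that satisfies
$$\overline w=\max_{a\in\mathcal K}\{(1-\delta)\bar m_a+\delta\mathcal E_a\overline w\},\tag{1}$$
$$\underline w=\min_{a\in\mathcal K}\{(1-\delta)\min_nm_{a_n}+D_a\underline w\}.\tag{2}$$
These equations adapt those of Cronshaw and Luenberger (1994) and HKR to asymmetric profiles, with player-specific punishments as in Abreu (1988).

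Admitting asymmetric profiles ensures that $\mathcal K(p)$ is never empty. With a common continuation value $w$, the game within a period has the exact potential (Monderer and Shapley, 1996)
$$\Pi_aw=(1-\delta)\sum_nm_{a_n}+\delta\mathcal E_aw .$$
No unilateral change raises the potential at a maximizer, and $D_a$ is monotone. Hence, for $\underline w\le w\le\overline w$,
$$a\text{ maximizes }\Pi_aw(p)\quad\Longrightarrow\quad D_aw(p)=\delta\mathcal E_aw(p)\ \text{ and }\ a\in\mathcal K(p).\tag{3}$$

A solution of (1)–(2) defines an automaton with a reward state and one punishment state for each player.

- In the reward state, players use a maximizer in (1), with roles permuted uniformly by the public draw. The state persists.
- In the punishment state of player $i$, they use a minimizer $a$ in (2), with $i$ in a role whose current payoff is lowest. Play then moves to the reward state with a probability $q$ that satisfies
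$$\delta\,[\,q\,\mathcal E_a\overline w(p)+(1-q)\,\mathcal E_a\underline w(p)\,]=D_a\underline w(p),\tag{4}$$
and otherwise stays. Such a $q\in[0,1]$ exists because $a$ is enforceable.
- A unilateral deviation overrides these transitions and leads to the deviator's punishment state.

**Proposition 2.** *For every $\Delta$, equations (1)–(2) have a measurable solution with $W_1\le\underline w\le\overline w\le W_N$. The automaton is a PBE from every prior and initial state. The reward state gives each player $\overline w$, and a player's own punishment state gives her $\underline w$.*

We fix this solution from now on.

## 6 Rewards and Punishments

Throughout, constants may depend on $N,K,r,c$, the $\sigma_k$, and the parameters fixed in a statement or proof. They never depend on $\Delta$ or the belief. The same applies to $O(\cdot)$ terms and to the threshold implicit in "for small $\Delta$."

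The central step is to separate the reward from the punishment.

**Proposition 3.** *For all $\mu,\varepsilon>0$ there is $\gamma>0$ such that, for small $\Delta$, $\overline w-\underline w\ge\gamma$ at every belief in $\mathcal P_\mu$ where $\underline w\ge\varepsilon$.*

To see where the gap comes from, consider a belief at which $\underline w$ is small but positive. All risky arms are costly there, yet a maximizer of $\Pi_a\underline w$ has someone experiment. The potential counts every player's cost in full, so the information produced is worth at least the sum of the costs to each player. The average player bears only a fraction $1/N$ of that sum. Such periods therefore contribute a term of order $\Delta$ to $\overline w-\underline w$.

It remains to show that these terms accumulate, although $\underline w$ need not even be continuous. We do so with an exponential test function, in the manner of Hopf's proof of the strong maximum principle.

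With the gap in hand, players can be made to use the safe arm while a deviator is punished. This pushes the punishment down to autarky.

**Proposition 4.** *For all $\mu,\varepsilon>0$ and small $\Delta$, $\underline w\le U_\varepsilon$ on $\mathcal P_\mu$.*

The reward satisfies the opposite bound for some fixed subsidy.

**Proposition 5.** *For every $\mu>0$ there is $\varepsilon\in(0,1]$ such that, for small $\Delta$, $\overline w\ge U_\varepsilon$ on $\mathcal P_\mu$.*

These bounds replace the comparison of thresholds in HKR. One period of the other players' results changes the belief only slightly, except with probability $O(\Delta^2)$. A slight change of belief is worth no more than a slight increase in the subsidy (Lemma A.5). A deviator thus cannot beat the reward by more than $O(\Delta^2)$, even where the reward is zero. Theorem 1 follows by summing these errors over time.

## 7 Concluding Comments

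Full disclosure is compatible with efficient exploration in a broad class of Brownian bandits. The argument uses neither an index structure nor any regularity of the planner's stopping boundary. It rests on the smallness of belief revisions, on the potential structure of informational externalities, and on the possibility that learning ends.

Proposition 1 shows that some condition of the last kind is needed. It does not show that ours is necessary for each particular prior. The example has correlated arms, and we do not know whether efficiency always obtains with independent arms and no viable safe option. We also leave open whether strongly symmetric equilibria suffice, and whether Theorem 1 extends to a finite horizon.

# Appendix

## A Auxiliary Results

The letter $C$ denotes constants. Ties are broken in a fixed order, so that all selections are measurable. Stopping times may be infinite, in which case terms with the factor $\delta^\tau$ vanish. We write $\|\cdot\|$ for the total variation ($L^1$) norm and $\Phi$ for the standard normal distribution function.

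### A.1 Evolution of Beliefs

**Lemma A.1.** *(i) Let $p'$ be the posterior obtained from $p$ after at most $N$ pulls. There is a random variable $\zeta\ge0$ with*
$$(1+\zeta)^{-1}\le dp'/dp\le1+\zeta,\qquad \mathbb E\zeta^j\le C\Delta^{j/2}\quad(j=2,3,4).$$
*In particular, $\mathbb P[\zeta>\rho]=O(\Delta^2)$ for each fixed $\rho>0$.*

*(ii) Under any policy with at most $N$ pulls per period, $\mathbb E\|p_t-p_0\|\le C\sqrt{t\Delta}$ whenever $t\Delta\le1$.*

*Proof.* Up to a term independent of $\theta$, the log-likelihood is $\ell(\theta)=\sum(\theta_kY-\theta_k^2\Delta/2)/\sigma_k^2$. The sum runs over the risky pulls, and $Y$ is the corresponding increment. Each $|Y|$ is at most $\Delta+\sigma_k\sqrt\Delta\,|Z|$ with $Z$ standard normal. So
$$\xi:=2\sup_\theta|\ell(\theta)|\le C\sqrt\Delta\Big(1+\sum|Z|\Big).$$
By Bayes' rule, $dp'/dp=e^\ell/\int e^\ell dp\in[e^{-\xi},e^\xi]$. Take $\zeta=e^\xi-1\le\xi e^\xi$. The moment bounds hold because normal variables have all exponential moments.

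For fixed $\theta$, the process $R_t=(dp_t/dp_0)(\theta)$ is a martingale. By (i), $\mathbb ER_{t+1}^2\le(1+C\Delta)\mathbb ER_t^2$. Hence $\mathbb E(R_t-1)^2\le e^{Ct\Delta}-1$. The Cauchy–Schwarz inequality and integration with respect to $p_0$ give (ii). ∎

**Lemma A.2.** *There is a function $\chi$ on $(0,1)$, independent of $\Delta$ and with $\chi(\lambda)\to0$ as $\lambda\to0$, such that*
$$\mathbb E\big[\delta^\tau\,\mathbb 1\{\phi(p_\tau)\le\lambda\phi(p_0)\}\big]\le\chi(\lambda)\,\mathbb E[1-\delta^\tau]$$
*for every prior with $\phi(p_0)>0$, every policy with at most $N$ pulls per period, and every stopping time $\tau$.*

*Proof.* The process $z_t=\phi(p_t)/\phi(p_0)$ is a positive martingale. Let $g(z)=z-1-\ln z$, so that $0\le g(z)\le z+1/z-2$. By Lemma A.1, $z_{t+1}/z_t$ lies between $(1+\zeta)^{-1}$ and $1+\zeta$. Therefore
$$\mathbb E_t[g(z_{t+1})-g(z_t)]=\mathbb E_t\,g(z_{t+1}/z_t)\le\mathbb E_t\zeta^2\le C(1-\delta).$$
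The expected increment of $\delta^tg(z_t)$ is thus at most $C(1-\delta)\delta^t$. As $g(z_0)=0$, summation and Fatou's lemma yield $\mathbb E[\delta^\tau g(z_\tau)]\le C\,\mathbb E[1-\delta^\tau]$. Since $g$ decreases on $(0,1)$, we can take $\chi=C/g$. ∎

### A.2 Payoff Functions

The proof of the next lemma uses the queueing device of Joulani, György and Szepesvári (2013).

**Lemma A.3.** *$0\le W_N-S_N\le C\Delta$ and $0\le W_1-S_1\le C\Delta$.*

*Proof.* List the pulls in a sequence $k_0,k_1,\dots$. The payoff is $\mathbb E\sum_j\omega_j\theta_{k_j}$, where $\omega_j=(1-\delta)\delta^{\lfloor j/N\rfloor}/N$ for the planner and $\omega_j=(1-\delta)\delta^j$ for the lone agent. In both cases, the restricted problem requires pulls to come in batches of $N$ on one arm. The lower bounds follow.

Given any policy, simulate it as follows. Keep a first-in, first-out queue of unused observations for each arm, including the safe one. When the simulated policy requests an arm, supply the next observation in its queue, first pulling a batch if the queue is empty. This defines a batched policy. Conditional on $\theta$, the simulated policy reads each arm's i.i.d. observations in order, so it has its original law.

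Let $n_k(j)$ and $n'_k(j)$ count arm $k$ among the first $j$ simulated and actual pulls, respectively. When $j$ observations have been used, the number $J$ of actual pulls satisfies
$$j\le J\le j+N(K+1),\qquad n_k(j)\le n'_k(J)\le n_k(j)+N .$$
Hence $|n'_k(j)-n_k(j)|\le N(K+1)$. As the weights decrease to zero, summation by parts bounds the difference in payoffs by $KN(K+1)\omega_0\le C\Delta$. ∎

**Lemma A.4.** *The function $S_1-m^*$ is nonnegative and 2-Lipschitz with respect to $\|\cdot\|$. For each $\mu>0$ there is $\eta(\mu)\in(0,1]$ such that $W_1\geq S_1\ge m_k+\eta(\mu)$ on $\mathcal P_\mu$ for every $k\ge1$.*

*Proof.* Using one arm forever shows that $S_1\ge m^*$. Both functions are suprema of maps $p\mapsto\int f\,dp$ with $|f|\le1$, so each is 1-Lipschitz.

Choose $s_0$ with $\max_k\sigma_k/\sqrt{s_0}\le c\mu/4$, and let $s\in[s_0,s_0+N]$ be a multiple of $N\Delta$. Use arm $k$ for a length of time $s$. Then retire if its cumulative payoff is negative, and keep it forever otherwise. The resulting payoff exceeds $m_k$ by
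$$-e^{-rs}\int\theta_k\,\Phi(-\theta_k\sqrt s/\sigma_k)\,dp\ \ge\ e^{-rs}\Big(\frac{c\mu}2-\frac{\sigma_k}{\sqrt s}\Big)\ \ge\ e^{-r(s_0+N)}\,\frac{c\mu}4 .$$
The first inequality keeps the contribution of $B$ and uses $x\Phi(-x)\le1$ where $\theta_k>0$. ∎

**Lemma A.5.** *If $0\le\varepsilon\le1$ and $|dp'/dp-1|\le\rho$, then $U_\varepsilon(p')\le U_{\varepsilon+2\rho}(p)$.*

*Proof.* Fix a policy with retirement time $\tau$. Let $f(\theta)$ be its payoff in state $\theta$ with subsidy $\varepsilon$, and let $L(\theta)=\mathbb E_\theta[1-\delta^\tau]$. Then $|f|\le2L$, so $\int f\,dp'\le\int(f+2\rho L)\,dp$. The right-hand side is the payoff of the same policy at $p$ with subsidy $\varepsilon+2\rho$. ∎

## B Proofs

### B.1 Main Results (Theorem 1 and Proposition 1)

**Proof of Theorem 1.** For each arm $k$, let
$$d_k=\max_l\{(1-\delta)m_l+\delta\mathcal E_k^{N-1}\mathcal E_l\underline w\}.$$
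This is a player's best payoff when the others use arm $k$ and her continuation value is $\underline w$. We claim that, for any fixed $\nu>0$ and $\varepsilon\in(0,1]$,
$$d_k\le U_\varepsilon+O(\Delta^2)\quad\text{on }\mathcal P_\nu .\tag{B.1}$$

By Proposition 4, $\underline w\le U_{\varepsilon/2}$ on $\mathcal P_{\nu/2}$. Starting in $\mathcal P_\nu$, the posterior leaves this set only if $\zeta>1$, which has probability $O(\Delta^2)$. Moreover, $m_l=\mathcal E_k^{N-1}m_l$, and $(1-\delta)m_l+\delta\mathcal E_lU_{\varepsilon/2}\le U_{\varepsilon/2}$ for every $l$. Thus
$$d_k\le\mathcal E_k^{N-1}U_{\varepsilon/2}+O(\Delta^2).$$
By Lemma A.5, the posterior $p'$ after these $N-1$ pulls satisfies $U_{\varepsilon/2}(p')\le U_\varepsilon(p)$ unless $\zeta>\varepsilon/4$. This event also has probability $O(\Delta^2)$, which proves (B.1).

(i) Fix $\lambda\in(0,1)$. Proposition 5 and (B.1) give $d_k\le\overline w+O(\Delta^2)$ on $\mathcal P_{\lambda\mu}$. If the profile $(k,\dots,k)$ is enforceable, then $(1-\delta)m_k+\delta\mathcal E_k^N\overline w\le\overline w$ by (1). If it is not, the same expression is less than $d_k$. In either case,
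$$\overline w\ge(1-\delta)m_k+\delta\mathcal E_k^N\overline w-O(\Delta^2)\quad\text{on }\mathcal P_{\lambda\mu}.$$
From $p\in\mathcal P_\mu$, follow an optimal policy for $S_N$ until the first time $\tau$ at which $\phi(p_\tau)\le\lambda\phi(p)$. Iterating the last inequality and using Lemma A.2,
$$S_N(p)-\overline w(p)\le\frac{O(\Delta^2)}{1-\delta}+\mathbb E\delta^\tau\le O(\Delta)+\chi(\lambda).$$
Now apply Lemma A.3, let $\Delta\to0$, and then let $\lambda\to0$. By Proposition 2, $\overline w$ is every player's payoff in a pure-strategy PBE.

(ii) Let $x=d_0(p)\ge0$. By (B.1), $x\le W_1(p)+\varepsilon+O(\Delta^2)$ on $\mathcal P_\mu$. If $x>\delta\overline w(p)$, the reward state gives everyone less than $x/\delta$.

Otherwise, choose $q\in[0,1]$ with $x=\delta[q\overline w(p)+(1-q)x]$. Let all players use the safe arm, moving to the reward state with probability $q$ after each period. A unilateral deviation leads to the deviator's punishment state. Conforming yields $x$ and deviating at most $x$, so this is a PBE. As $\varepsilon$ is arbitrary, (ii) follows. ∎

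**Proof of Proposition 1.** Let
$$g(s)=\frac{e^{-s/2}}{\sqrt{2\pi s}},\qquad I=\int_0^\infty e^{-rs}g(Ns)\,ds=\frac1{\sqrt{N(N+2r)}}<\frac1N .$$
The state $\omega$ equals $1$, $0$ or $-1$ with prior probabilities $\frac38,\frac14,\frac38$. Set
$$\theta_1=\tfrac12+\tfrac\omega5,\qquad\theta_2=\tfrac12-\tfrac\omega5,\qquad\theta_3=\theta_1-\tfrac I4,\qquad\sigma_1=\sigma_2=\sqrt2\,\sigma_3=\tfrac15 .$$
All means lie in $(0,1)$. A pull of arm 1 or 2 amounts to a normal observation with mean $\omega\Delta$ and variance $\Delta$, which we call one unit of data. A pull of arm 3 amounts to two units. Write $(p^+,p^0,p^-)$ for the belief, so that $m^*=\frac12+\frac15|p^+-p^-|$.

*Step 1: the value of data.* Let $H(s;p)$ be the expectation of $|p^+-p^-|$ after a normal observation with mean $\omega s$ and variance $s$. With $\ell=\ln(p^+/p^-)$,
$$H=p^+\Big[2\Phi\Big(\sqrt s+\frac{\ell}{2\sqrt s}\Big)-1\Big]+p^-\Big[2\Phi\Big(\sqrt s-\frac\ell{2\sqrt s}\Big)-1\Big].$$
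Differentiation gives $\partial_sH=2\sqrt{p^+p^-}\,e^{-\ell^2/(8s)}g(s)$. This lies in $[0,g(s)]$, and it equals $\frac34g(s)$ at the prior.

The payoff from myopic play by all is
$$V(p)=\tfrac12+\tfrac15\sum_t(1-\delta)\delta^tH(Nt\Delta;p).$$
It satisfies $V=(1-\delta)m^*+\delta\mathcal E_1^NV\ge m^*$. Put $b=(1-\delta)I/4$. Since $g$ decreases, for small $\Delta$,
$$0\le\mathcal E_1V-V\le\tfrac15\sum_t(1-\delta)\delta^t\int_{Nt\Delta}^{Nt\Delta+\Delta}g(s)\,ds\le\tfrac15rI\Delta+O(\Delta^{3/2})<b .\tag{B.2}$$

*Step 2: histories with much data.* Fix such a $\Delta$ and a PBE. After $j$ units of data, $\sqrt{p^+p^-}=\frac32e^{-j\Delta/2}p^0$. The expected full-information payoff therefore exceeds $m^*$ by
$$\tfrac25\min\{p^+,p^-\}\le\tfrac35e^{-j\Delta/2}.$$
For all large $j$, this is below $b$. A pull of arm 0 or 3 loses at least $b$ relative to a myopic arm, so it then yields a total payoff below $m^*$. As a player can guarantee $m^*$, only arms 1 and 2 are used at such histories. They are equally informative, so play is myopic and every continuation payoff is $V$.

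*Step 3: backward induction.* Suppose that all continuation payoffs equal $V$ at histories with more than $j$ units of data. Consider the histories with exactly $j$ units and a given belief $p$. Let $M$ be the supremum of individual continuation payoffs at these histories.

If someone uses a risky arm, the expected continuation payoff lies in $[V,V+2Nb]$ by (B.2). Otherwise it is at most $M$. Hence
$$M\le\max\{\delta M,\ (1-\delta)m^*+\delta(V+2Nb)\},$$
which implies $M\le V+2Nb$.

By (B.2), arm 3 is strictly worse than a myopic arm, whatever the others do. So is arm 0 if another player uses a risky arm. If none does, arm 0 yields at most $\delta V+2Nb$, while a myopic arm yields at least $\delta V+(1-\delta)/2$. The latter is larger because $NI<1$. Again only arms 1 and 2 are used, play is myopic, and payoffs equal $V$. By induction, this holds at all histories.

*Step 4: inefficiency.* Let the planner assign arm 3 to everyone for a length of time $s_0$ and play myopically afterwards. Evaluate $H$ at the prior, where $H(0)=0$. As $\Delta\to0$, the gain over $V$ converges to
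$$-\int_0^{s_0}re^{-rs}\Big[\frac I4+\frac{H(Ns)}5\Big]ds+\frac15\int_{s_0}^\infty re^{-rs}\,[H(Ns+Ns_0)-H(Ns)]\,ds .$$
Divide by $s_0$ and let $s_0\downarrow0$. By monotone convergence in the second integral, the limit is $rI(\frac{3N}{20}-\frac14)$, which is positive for $N\ge2$. The gain is thus positive for some fixed $s_0$. ∎

### B.2 Construction of Equilibria (Proposition 2)

**Proof of Proposition 2.** We iterate as in Abreu, Pearce and Stacchetti (1990). Start from $(\overline w^0,\underline w^0)=(1,-1)$, and obtain each new pair by evaluating the right-hand sides of (1)–(2) at the preceding one.

If $\underline w^j\le\overline w^j$, the set $\mathcal K^j(p)$ is nonempty by (3). For an enforceable profile, the expression in (2) is at most that in (1). Hence $\underline w^{j+1}\le\overline w^{j+1}$.

Clearly $\overline w^1\le1$ and $\underline w^1\ge-1$. Lowering the reward and raising the punishment shrinks the enforceable set, lowers the right-hand side of (1), and raises that of (2). So $\overline w^j$ decreases and $\underline w^j$ increases to measurable limits $\overline w\ge\underline w$.

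By dominated convergence, $\delta\mathcal E_a\overline w^j-D_a\underline w^j$ decreases pointwise to $\delta\mathcal E_a\overline w-D_a\underline w$. Thus $\mathcal K(p)=\bigcap_j\mathcal K^j(p)$. There are finitely many profiles, so $\mathcal K^j(p)=\mathcal K(p)$ for large $j$. The limits therefore solve (1)–(2).

By (1), (2) and (4), $\overline w$ and $\underline w$ satisfy the recursions for a player's payoff in the reward state and in her own punishment state. Bounded solutions of these recursions are unique, so they are the payoffs. In the punishment state of $i$, any other player earns at least as much as $i$ in each period, and the same in expectation once the reward state is reached. Her payoff is therefore at least $\underline w$.

It follows that, in every state, player $n$ obtains at least $(1-\delta)m_{a_n}+D_a\underline w$ by conforming to the prescribed profile $a$. A one-shot deviation to arm $k$ yields $(1-\delta)m_k+\delta\mathcal E_{(k,a_{-n})}\underline w$, which is no larger. By the one-shot deviation principle, the automaton is a PBE. The bounds $W_1\le\underline w$ and $\overline w\le W_N$ hold because these are equilibrium payoffs. ∎

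**Lemma B.1.** *(i) For every profile $a$, $\ \overline w\ge\Pi_a\overline w-(1-\delta)(N-1)m^*$.*

*(ii) Wherever $\underline w>0$, $\ \min\{\underline w,\delta\overline w\}\le T\underline w$.*

*Proof.* (i) Let $a'$ maximize the potential for $\overline w$. By (3) and (1),
$$\overline w\ge(1-\delta)\bar m_{a'}+\delta\mathcal E_{a'}\overline w=\Pi_{a'}\overline w-(1-\delta)(N-1)\bar m_{a'}.$$
Now use $\Pi_{a'}\overline w\ge\Pi_a\overline w$ and $\bar m_{a'}\le m^*$.

(ii) Note that $D_{\mathbf 0}\underline w=\max\{\delta\underline w,T\underline w\}$. If $\mathbf 0$ is enforceable, (2) gives $\underline w\le D_{\mathbf 0}\underline w$. As $\underline w>0$, this means $\underline w\le T\underline w$. If it is not enforceable, then $\delta\underline w\le\delta\overline w<D_{\mathbf 0}\underline w$, so $\delta\overline w<T\underline w$. ∎

### B.3 Rewards and Punishments (Propositions 3–5)

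**Proof of Proposition 3.** Write $u=\underline w$, $G=\overline w-u$ and $\eta=\eta(\mu/2)$. We may assume $\varepsilon\le\eta/4$.

*Step 1: accumulation of the gap.* At each belief, let $a$ maximize $\Pi_au$, and put
$$f=(1-\delta)\bar m_a+\delta\mathcal E_au-u .$$
By (3), $a$ is enforceable and $D_au=\delta\mathcal E_au$. Equation (2), equation (1) and the inequality $\Pi_au\ge\Pi_{\mathbf 0}u=\delta u$ give, respectively,
$$f\ge0,\qquad G\ge f+\delta\mathcal E_aG,\qquad f\ge-(1-\delta)[(N-1)\bar m_a+u].\tag{B.3}$$

*Step 2: a test function.* Let $h(z)=(1-z/2)^{-\kappa}$ on $[0,1]$, with $\kappa\ge1$ so large that $h(\varepsilon)\ge2(\kappa+1)$. Put $\nu=c^2\mu^2/[4(1+\max_k\sigma_k^2)]$. Choose $\alpha>0$ with
$$e^{-r}\alpha^2\nu/2\ge rh'(1),\qquad e^{\alpha\mu/2}\ge2^\kappa+1,\tag{B.4}$$
and define $\psi=e^{\alpha\phi}\,[h(u)-1]$.

Let $p'$ be the posterior after $a$ is played at $p$. Set
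$$x=\phi(p')-\phi(p),\qquad y=u(p')-u(p),\qquad z=1-\frac y{2-u(p)}>0 .$$
Write $h$ and $h'$ for the values at $u(p)$. Then $h(u(p'))=hz^{-\kappa}$ and $h'=\kappa h/(2-u(p))$. The weighted inequality of arithmetic and geometric means gives $e^{\alpha x}z^{-\kappa}+\kappa z\ge(\kappa+1)e^{\alpha x/(\kappa+1)}$. Hence
$$e^{\alpha x}h(u(p'))\ge h\,\big[(\kappa+1)e^{\alpha x/(\kappa+1)}-\kappa\big]+h'y .$$
We have $\mathbb Ex=0$ and $|x|\le\min\{1,\zeta\}$. By Lemma A.1, $v:=\mathbb Ex^2=O(\Delta)$ and $\mathbb E|x|^3=O(\Delta^{3/2})$. Expanding the exponentials,
$$e^{-\alpha\phi}\mathcal E_a\psi\ge h-1+h'\,\mathbb Ey+\frac{\alpha^2v}2\Big(\frac h{\kappa+1}-1\Big)-O(\Delta^{3/2}).$$
Next, $\delta\mathbb Ey=f+(1-\delta)(u-\bar m_a)$ with $f\ge0$, and $h'u\ge h-1$ by convexity. Therefore
$$e^{-\alpha\phi}(\delta\mathcal E_a\psi-\psi)\ge A-O(\Delta^{3/2}),\tag{B.5}$$
where
$$A=-(1-\delta)h'\bar m_a+\frac{\delta\alpha^2v}2\Big(\frac h{\kappa+1}-1\Big).$$

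*Step 3: $A\ge-Cf$ on $\mathcal P_{\mu/2}$.* First let $u\ge\varepsilon$, so that $h/(\kappa+1)-1\ge1$. If $\bar m_a\le0$, then $A\ge0$. If $\bar m_a>0$, some player uses a risky arm $k$ with $m_k>0$. Her increment $Y$ satisfies
$$\operatorname{Cov}(x,Y)=\operatorname{Cov}(\mathbb 1_B,Y)=\Delta\Big(\int_B\theta_k\,dp-\phi\,m_k\Big)\le-\frac{c\mu\Delta}2,$$
and $\operatorname{Var}Y\le(1+\sigma_k^2)\Delta$. By the Cauchy–Schwarz inequality, $v\ge\nu\Delta$. As $1-\delta\le r\Delta$ and $\delta\ge e^{-r}$, (B.4) again gives $A\ge0$.

Now let $u<\varepsilon$. Since $W_1\le u<\eta/4$, Lemma A.4 gives $m_k\le-3\eta/4$ for every risky arm. If $a=\mathbf 0$, then $A=0$. Otherwise $(N-1)\bar m_a\le-3\eta/8$, so $f\ge(1-\delta)\eta/8$ by (B.3). In this case, $A\ge-\alpha^2v/2\ge-Cf$.

*Step 4: conclusion.* By (B.5) and Step 3, there is a constant $M>0$ such that
$$\psi\le\delta\mathcal E_a\psi+Mf+M\Delta^{3/2}\quad\text{on }\mathcal P_{\mu/2}.$$
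By (B.3), the bounded function $\Psi=\psi-MG$ then satisfies $\Psi\le\delta\mathcal E_a\Psi+M\Delta^{3/2}$ on that set. Outside it, $\Psi\le2^\kappa e^{\alpha\mu/2}$. Consequently,
$$\sup\Psi\le\max\Big\{2^\kappa e^{\alpha\mu/2},\ \frac{M\Delta^{3/2}}{1-\delta}\Big\}=2^\kappa e^{\alpha\mu/2}$$
for small $\Delta$. Where $\phi\ge\mu$ and $u\ge\varepsilon$, we have $\psi\ge e^{\alpha\mu}$. So $MG\ge1$ there by (B.4), and we can take $\gamma=1/M$. ∎

**Proof of Proposition 4.** Choose $\lambda$ with $\chi(\lambda)\le\varepsilon/2$. Consider a belief in $\mathcal P_{\lambda\mu}$ with $\underline w>0$. If $\underline w\ge\varepsilon/2$, Proposition 3 gives $\delta\overline w\ge\underline w$ for small $\Delta$. If $\underline w<\varepsilon/2$, then $\delta\overline w\ge\underline w-(1-\delta)\varepsilon/2$. In both cases, Lemma B.1(ii) implies
$$\underline w\le T\underline w+(1-\delta)\varepsilon/2 .$$

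From $p\in\mathcal P_\mu$, let a lone agent use risky arms $k_t$ that attain $T\underline w$. She retires at the first time $\tau$ at which $\underline w(p_\tau)=0$ or $\phi(p_\tau)\le\lambda\phi(p)$. Iteration gives
$$\underline w(p)\le\mathbb E\sum_{t<\tau}(1-\delta)\delta^t\Big[m_{k_t}(p_t)+\frac\varepsilon2\Big]+\mathbb E[\delta^\tau\underline w(p_\tau)].$$
As $\underline w\le1$, Lemma A.2 bounds the last term by $\frac\varepsilon2\mathbb E[1-\delta^\tau]$. The right-hand side is therefore at most the payoff of this policy with subsidy $\varepsilon$, which is at most $U_\varepsilon(p)$. ∎

For Proposition 5, we first treat beliefs at which a lone agent has a substantial value.

**Lemma B.2.** *For all $\mu,\beta>0$ there is $\gamma>0$ such that, for small $\Delta$, $\overline w\ge W_1+\gamma$ at every belief in $\mathcal P_\mu$ where $W_1\ge\beta$.*

*Proof.* At any belief, let $k$ be optimal for $S_1$. Since $S_1\ge m_k$,
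$$\mathcal E_k^NS_1-S_1=(\delta^{-N}-1)(S_1-m_k)\ge N(\delta^{-1}-1)(S_1-m_k).$$
Combining this with Lemma B.1(i) for the profile $(k,\dots,k)$ yields
$$\overline w-S_1\ge(1-\delta)(N-1)(S_1-m^*)+\delta\mathcal E_k^N(\overline w-S_1).$$
Along the belief process generated by these profiles, therefore,
$$(\overline w-S_1)(p)\ge\sum_t(1-\delta)\delta^t\,\mathbb E(S_1-m^*)(p_t),$$
and all terms are nonnegative.

Let $p$ be as in the statement. If $m^*(p)=0$, Lemma A.3 gives $(S_1-m^*)(p)\ge\beta/2$ for small $\Delta$. If $m^*(p)>0$, Lemma A.4 gives $(S_1-m^*)(p)\ge\eta(\mu)$. Let $\rho=\min\{\beta/2,\eta(\mu)\}$.

By Lemmas A.1(ii) and A.4, there is a constant $s>0$ such that $\mathbb E(S_1-m^*)(p_t)\ge\rho/2$ for $t\Delta\le s$. Thus $(\overline w-S_1)(p)\ge(1-e^{-rs})\rho/2$. Lemma A.3 completes the proof. ∎

**Proof of Proposition 5.** Let $\eta=\eta(\mu/2)$. Choose $\beta\in(0,\eta/2]$ and $\lambda\in(0,\frac12)$ with
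$$2\beta\chi(\tfrac12)\le\eta/16,\qquad2\chi(\lambda)\le\eta/16 .$$
Take $\gamma$ from Lemma B.2 for the pair $(\lambda\mu,\beta)$. Then choose $\varepsilon>0$ with
$$\varepsilon\le\min\{\beta,\ \eta/4,\ \gamma/2\},\qquad\varepsilon\,[1+\chi(\tfrac12)]\le\gamma\eta/32 .$$

From $p\in\mathcal P_\mu$, follow an optimal policy for $U_\varepsilon$ until the first time $\tau$ at which
$$U_\varepsilon(p_\tau)=0,\quad\text{or}\quad W_1(p_\tau)\ge\beta,\quad\text{or}\quad\phi(p_\tau)\le\phi(p)/2 .$$
Put $L=\mathbb E[1-\delta^\tau]$.

Before $\tau$, Lemma A.4 gives $m_k\le-\eta/2$ for every risky arm, so $m^*=0$. Lemma B.1(i) for the profile $(k,0,\dots,0)$ then reads $\overline w\ge(1-\delta)m_k+\delta\mathcal E_k\overline w$. For the arm actually chosen, $U_\varepsilon=(1-\delta)(m_k+\varepsilon)+\delta\mathcal E_kU_\varepsilon$. Iterating these relations,
$$(\overline w-U_\varepsilon)(p)\ge-\varepsilon L+\mathbb E[\delta^\tau(\overline w-U_\varepsilon)(p_\tau)],\tag{B.6}$$
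$$0\le U_\varepsilon(p)\le-\frac\eta4L+\mathbb E[\delta^\tau U_\varepsilon(p_\tau)].\tag{B.7}$$

On $\{\tau<\infty\}$, define the events
$$J_y=\{\phi(p_\tau)\le y\,\phi(p)\},\qquad F=\{W_1(p_\tau)\ge\beta\}\setminus J_\lambda .$$
By the definition of $\tau$ and the bound $U_\varepsilon\le W_1+\varepsilon$,
$$U_\varepsilon(p_\tau)\le2\cdot\mathbb 1_F+2\cdot\mathbb 1_{J_\lambda}+2\beta\,\mathbb 1_{J_{1/2}} .$$
Inserting this into (B.7) and applying Lemma A.2, we obtain $\mathbb E[\delta^\tau\mathbb 1_F]\ge\eta L/16$.

On $F$, Lemma B.2 gives $(\overline w-U_\varepsilon)(p_\tau)\ge\gamma/2$. Off $F$, either $U_\varepsilon(p_\tau)=0$, so that this difference is nonnegative, or $J_{1/2}$ occurs, and it is at least $-\varepsilon$. By (B.6) and Lemma A.2,
$$(\overline w-U_\varepsilon)(p)\ge L\Big\{\frac{\gamma\eta}{32}-\varepsilon\,[1+\chi(\tfrac12)]\Big\}\ge0 .\qquad∎$$
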